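\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathbf e}

\title{Polarizations of type $(1,\dots,1,2,\dots,2,4,\dots,4)$:\\
a short proof of Iyer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer proved that a generic polarization of type
$(1,\dots,1,2,\dots,2,4,\dots,4)$ with $2^g$ sections maps the abelian variety
birationally onto its image, and that for $g=3$ the map has degree $2$ over
four curves. We prove both statements from the first properties of theta
series. Birationality comes from a matrix which tends to a diagonal one, and
the four curves come from the four long diagonals of a cube.
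\end{abstract}

Mathematics Subject Classification: 14C20, 14K25.

\section{Introduction}

An ample line bundle $L$ on a complex abelian variety $A$ of dimension $g$
defines a rational map $\phi_L$ from $A$ to a projective space. For surfaces of
type $(1,4)$, Birkenhake, Lange and van Straten \cite{BLS} determined exactly
when $\phi_L$ is birational onto its image. In higher dimensions Iyer obtained
the following result.

\begin{thm}[{\cite[Theorem 1.2]{I}}]\label{main}
Let $g\ge3$ and let $\delta=(1,\dots,1,2,\dots,2,4,\dots,4)$ be a type of
length $g$ in which each of $1$ and $4$ occurs $r\ge1$ times. Let $(A,L)$ be
generic of type $\delta$.

a) The map $\phi_L:A\to\PP^{2^g-1}$ is a morphism, birational onto its image.

b) If $g=3$, the image contains four curves $C_i$ for which
$\phi_L:\phi_L^{-1}(C_i)\to C_i$ has degree $2$.
\end{thm}

Our purpose is to give a simpler proof. We keep one idea of \cite{BLS} and
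\cite{I}. There is an isogeny $\pi$ onto a principally polarized variety
$(B,M)$, and squaring suitable coordinates gives a commutative diagram
\[
\begin{array}{ccc}
A&\stackrel{\phi_L}{\longrightarrow}&\PP^{2^g-1}\\
\downarrow\pi&&\downarrow\\
B&\stackrel{\phi_{M^2}}{\longrightarrow}&\PP^{2^g-1}.
\end{array}
\]
The difficulties are to show that the squares of the coordinates span
$H^0(M^2)$ and, for b), that the degree over the curves does not exceed $2$.

In \cite{I} the spanning is proved by specializing to a product of elliptic
curves and $(1,4)$-polarized surfaces, where the main theorem of \cite{BLS}
applies. Birationality then follows by Galois theory and a count of eigenspaces
which uses the Atiyah--Bott formula. The curves are found with symmetric theta
structures. The bound on the degree rests on two theorems about base loci, that
of Birkenhake, Lange and Ramanan \cite{BLR} for type $(1,1,4)$ and that of
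Nagaraj and Ramanan \cite{NR} for type $(1,2,2)$.

None of these tools is needed here. We write $\phi_L$ by means of the theta
functions $\theta[x,Nx]$, where $x\in\{0,1\}^g$ and $N$ is a fixed integer
matrix. Their squares are independent because a matrix of their Fourier
coefficients, once rescaled, tends to a diagonal matrix of signs
(Lemma \ref{squares}). All the fibres of $\phi_L$ can then be read off
(Proposition \ref{fibres}). For $g=3$ we take $N$ to be a cyclic permutation.
The bound on the degree then comes down to the fact that two skew edges of a
cube do not form a plane (Lemma \ref{planes}).

The computation in Lemma \ref{squares} is the one behind the classical addition
formula, and the use of $\theta(u+z)\theta(u-z)$ in Proposition \ref{fibres} is
the classical argument of Lefschetz. Counting vanishing factors on a product of
elliptic curves, as in Lemma \ref{planes}, is a device used for type
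$(1,\dots,1,d)$ by Debarre, Hulek and Spandaw \cite[\S2]{DHS}, following
\cite{BLR}.

\medskip\noindent{\bf Notation.}
Put $\e(t)=\exp(\pi it)$ and let $e_1,\dots,e_g$ be the standard basis of
$\Z^g$. For $\tau$ in the Siegel upper half space $\cH_g$, let
$\Lambda=\tau\Z^g+\Z^g$ and $B=\C^g/\Lambda$. A vector and its class in a torus
are denoted by the same letter. \emph{Generic} $\tau$ means $\tau$ outside a
proper closed analytic subset of $\cH_g$; for the Zariski topology see
Section 4 a). For $a,b\in\Z^g$ put
\[
\theta[a,b](z)=\sum_{k\in\Z^g+a/2}\e\bigl(k\cdot\tau k+k\cdot(2z+b)\bigr),
\qquad \theta=\theta[0,0].
\]
For $\lambda=\tau m+n\in\Lambda$ let
$c_\lambda(z)=\e(-m\cdot\tau m-2m\cdot z)$. Reindexing the series gives
\begin{equation}\label{transf}
\begin{split}
\theta[a,b](z+\lambda)&=(-1)^{a\cdot n+b\cdot m}\,c_\lambda(z)\,\theta[a,b](z),\\
\theta[a,b](-z)&=(-1)^{a\cdot b}\,\theta[a,b](z).
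\end{split}
\end{equation}
We use the following textbook facts (see \cite[Chapters 2--4 and 8]{BL}).

\begin{itemize}
\item[(F1)] The factors $c_\lambda$ define a principal polarization $M$ on $B$,
with Riemann form $E(\tau m+n,\tau m'+n')=m\cdot n'-n\cdot m'$. Every
principally polarized abelian variety with a symplectic basis of its lattice
arises in this way.
\item[(F2)] The divisor $\Theta\subset B$ of $\theta$ is preserved by no
non-zero translation, and it is irreducible for generic $\tau$. The divisor of
$\theta[a,b]$ is $\Theta+(\tau a+b)/2$. If $g=1$, then $\Theta$ is the point
$(\tau+1)/2$.
\item[(F3)] An ample line bundle of type $(\delta_1,\dots,\delta_g)$ has
$h^0=\delta_1\cdots\delta_g$, and its Riemann form determines it up to
translation.
\end{itemize}

\section{Birationality of the morphism $\phi_L$}

Define an integer $g\times g$ matrix $N$ by
\[
Nx=\begin{cases}
(x_2,x_3,x_1)&\text{if }g=3,\\
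(x_2,0,x_4,0,\dots,x_{2r},0,\dots,0)&\text{otherwise.}
\end{cases}
\]
The alternating form $N-N^t$ is the sum of $r$ copies of
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and a zero form.
(For $g=3$, use the basis $e_1,e_2,e_1+e_2+e_3$.) Put
\[
\Lambda'=\{\tau m+n\in\Lambda:\ n\equiv N^tm \bmod 2\},\qquad A=\C^g/\Lambda'.
\]
Let $\pi:A\to B$ be the natural isogeny, $G=\Lambda/\Lambda'$ its kernel, and
$L=\pi^*M$.

\begin{lemma}\label{model}
The bundle $L$ has type $\delta$. Up to a translation of the bundle, every pair
of type $\delta$ is isomorphic to $(A,L)$ for some $\tau\in\cH_g$.
\end{lemma}

\begin{proof}
In the basis $\tau e_j+N^te_j$, $2e_j$ of $\Lambda'$, the form $E$ has matrix
\[
\begin{pmatrix}N^t-N&2I\\-2I&0\end{pmatrix}.
\]
A change of basis $\mathrm{diag}(P,(P^t)^{-1})$ with $P\in GL_g(\Z)$ leaves the
blocks $\pm2I$ unchanged. So $E$ splits into $g-2r$ blocks of type $(2)$ and $r$
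blocks $\left(\begin{smallmatrix}-J&2I\\-2I&0\end{smallmatrix}\right)$. Each of
the latter has an entry $1$ and determinant $16$, hence has type $(1,4)$.

Conversely, the lattice of any pair of type $\delta$, with its Riemann form, is
isometric to $\Lambda'$. It therefore lies in a unimodular lattice in the same
way as $\Lambda'$ lies in $\Lambda$. Apply (F1) to this larger lattice, and
then (F3).
\end{proof}

It is thus enough to prove Theorem \ref{main} for this pair $(A,L)$ and generic
$\tau$. Identify $\F_2^g$ with $\{0,1\}^g$. For $x\in\F_2^g$ and
$\lambda=\tau m+n\in\Lambda$ put
\[
s_x=\theta[x,Nx],\qquad
\ell_\lambda(x)=x\cdot(n+N^tm)\in\F_2,\qquad
q(x)=x\cdot Nx\in\F_2 .
\]
The map $\lambda\mapsto\ell_\lambda$ identifies $G$ with the group of linear
forms on $\F_2^g$. The function $q$ vanishes at $0$, and it is not linear, since
$q(e_1)=q(e_2)=0$ and $q(e_1+e_2)=1$. Formulas (\ref{transf}) become
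\begin{equation}\label{signs}
s_x(z+\lambda)=(-1)^{\ell_\lambda(x)}c_\lambda(z)s_x(z),\qquad
s_x(-z)=(-1)^{q(x)}s_x(z).
\end{equation}
Hence $s_x\in H^0(A,L)$ and $s_x^2\in H^0(B,M^2)$. Both spaces have dimension
$2^g$. The group $G$ acts on the functions $s_x/s_0$ through distinct
characters, so the $s_x$ form a basis of $H^0(A,L)$ and $\phi_L=(s_x)_x$.

\begin{lemma}\label{squares}
For generic $\tau$, the squares $s_x^2$ form a basis of $H^0(B,M^2)$.
\end{lemma}

\begin{proof}
Let $y\in\{0,1\}^g$. Square the series for $s_x$, and write two indices with
sum $y$ as $y/2+k$ and $y/2-k$. The Fourier coefficient of $\e(2y\cdot z)$ in
$s_x^2$ is then $\e(y\cdot\tau y/2)\,T_{xy}$, where
\[
T_{xy}=(-1)^{y\cdot Nx}\sum_{k\in\Z^g+(x-y)/2}\e(2k\cdot\tau k).
\]
Take $\tau=itI$ and let $t\to+\infty$. The sum is $\sum\exp(-2\pi t|k|^2)$, and
the index $k=0$ occurs only if $x=y$. So $T=(T_{xy})$ tends to a diagonal
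matrix with entries $\pm1$. The holomorphic function $\det T$ on $\cH_g$ is
therefore not identically zero, and the $s_x^2$ are independent wherever it
does not vanish.
\end{proof}

For $z\in A$ let $Z(z)=\{x\in\F_2^g: s_x(z)=0\}$.

\begin{pro}\label{fibres}
For generic $\tau$, the bundle $L$ has no base point, and the fibre of $\phi_L$
through any $z\in A$ consists of

1) the points $z+\lambda$, $\lambda\in G$, such that $\ell_\lambda$ is constant
outside $Z(z)$;

2) the points $-z+\lambda$, $\lambda\in G$, such that $q+\ell_\lambda$ is
constant outside $Z(z)$.
\end{pro}

\begin{proof}
For each $u\in\C^g$, the function $z\mapsto\theta(u+z)\theta(u-z)$ is a section
of $M^2$, by (\ref{transf}). By Lemma \ref{squares} we can write
\[
\theta(u+z)\,\theta(u-z)=\sum_x a_x(u)\,s_x(z)^2 .
\]
For fixed $z$ the left side is a non-zero function of $u$, so some $s_x(z)$ is
non-zero.

If $\phi_L(w)=\phi_L(z)$, the functions of $u$ attached to $w$ and to $z$ are
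proportional. Comparing their zeros in $B$ gives
$\Theta+w\subset(\Theta+z)\cup(\Theta-z)$. By (F2), $w=\pm z$ in $B$, that is,
$w=\pm z+\lambda$ in $A$ with $\lambda\in G$.

By (\ref{signs}), the point $\phi_L(z+\lambda)$ is obtained from $\phi_L(z)$ by
multiplying the coordinate of index $x$ by $(-1)^{\ell_\lambda(x)}$. For
$\phi_L(-z+\lambda)$ the sign is $(-1)^{q(x)+\ell_\lambda(x)}$. The point is
unchanged exactly when all its non-zero coordinates receive the same sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
On a dense open subset of $A$ the set $Z(z)$ is empty. Now $\ell_\lambda$ is
constant only for $\lambda=0$, and $q+\ell_\lambda$ is never constant. So the
fibre through such a point $z$ is $\{z\}$, and $\phi_L$ is birational onto its
image.
\end{proof}

\section{The four curves when $g=3$}

Now $g=3$, $Nx=(x_2,x_3,x_1)$ and $q=x_1x_2+x_2x_3+x_3x_1$. We regard $\F_2^3$
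as the set of vertices of a cube. A \emph{plane} is a level set of a non-zero
linear form on $\F_2^3$; it has four elements.

\begin{lemma}\label{planes}
For generic $\tau$, the set $F=\{z\in A: Z(z)\text{ contains a plane}\}$ is
finite.
\end{lemma}

\begin{proof}
As $\tau$ varies, the sets $F$ are the fibres of an analytic set which is
proper over $\cH_3$. By semicontinuity of the fibre dimension it is enough to
treat one value of $\tau$. We take $\tau=iI$, so that
\[
s_x(z)=\theta[x_1,x_2](z_1)\;\theta[x_2,x_3](z_2)\;\theta[x_3,x_1](z_3).
\]
By (F2), the four functions $\theta[a,b]$ of one variable, $a,b\in\{0,1\}$,
vanish only at half-periods, and exactly one of them vanishes at each
half-period. So the set of $x$ for which the $j$-th factor vanishes is empty
unless $z_j$ is a half-period. In that case it is an edge of the cube, of
direction $e_{j+2}$ (indices modulo $3$).

Exclude the finitely many $z\in A$ with $2\pi(z)=0$. Then some $z_j$ is not a
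half-period, and $Z(z)$ is a union of at most two edges, of different
directions. Such a set could contain a plane only by being that plane, with the
two edges disjoint. But disjoint lines in a plane are parallel.
\end{proof}

The cube has four \emph{diagonals} $d=\{v,v+(1,1,1)\}$. For each of them put
\[
D_d=\{z\in A: s_x(z)=0\text{ for both }x\in d\},\qquad C_d=\phi_L(D_d).
\]
Thus $C_d$ is cut out on $\phi_L(A)$ by two coordinate hyperplanes, and
$\phi_L^{-1}(C_d)=D_d$. Theorem \ref{main} b) is contained in the following
statement.

\begin{pro}\label{curves}
For generic $\tau$, the four sets $C_d$ are non-empty of pure dimension one,
and no two have a common component. All but finitely many points of $C_d$ have
exactly two preimages in $A$.
\end{pro}

\begin{proof}
The set $D_d$ is the preimage under $\pi$ of the intersection of two distinct
translates of the irreducible ample divisor $\Theta$. So it is non-empty of
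pure dimension one. The same holds for $C_d$, because $\phi_L$ has finite
fibres. Two distinct diagonals $d,d'$ are parallel, so their union is a plane
and $D_d\cap D_{d'}\subset F$. Hence $C_d\cap C_{d'}$ is finite.

The indicator function of $d$ has the form
$(x_1+x_2+\alpha)(x_2+x_3+\beta)$ with $\alpha,\beta\in\F_2$. As $x_2^2=x_2$,
this is the sum of $q$, a linear form and a constant. So there is
$\lambda_d\in G$ such that $q+\ell_{\lambda_d}$ is constant outside $d$.

Let $z\in D_d\setminus F$. No non-zero linear form is constant outside $Z(z)$,
since one of its level sets would then lie in $Z(z)$. On the other hand
$q+\ell_{\lambda_d}$ is constant outside $Z(z)$, and by subtraction no other
$q+\ell_\lambda$ is. Proposition \ref{fibres} gives
\[
\phi_L^{-1}(\phi_L(z))=\{z,\ -z+\lambda_d\}.
\]
These two points are distinct except for the finitely many $z$ with
$2z=\lambda_d$.
\end{proof}

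\section{Some remarks}

a) We have imposed three conditions on $\tau$: that $\Theta$ be irreducible,
that the $s_x^2$ be independent and, for $g=3$, that $F$ be finite. They
involve only $\Theta$ and its translates by prescribed $2$-torsion points. So
they define a non-empty Zariski open subset of the irreducible moduli space of
principally polarized abelian varieties with level $8$ structure. Since
$2\Lambda\subset\Lambda'$, that space maps to the moduli space of type
$\delta$, and the map is onto by Lemma \ref{model}. Hence Theorem \ref{main}
holds on a dense Zariski open subset of the latter.

\medskip
b) The degree in Theorem \ref{main} b) is also $2$ when $\phi_L^{-1}(C_d)$ is
given its scheme structure. Indeed, the two vertices of $d$ differ in every
coordinate. So for $\tau=iI$, at a point $z\in D_d$ with $2\pi(z)\ne0$, the
differentials of the two equations of $D_d$ are non-zero multiples of $dz_j$
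and $dz_k$ with $j\neq k$. By semicontinuity, for generic $\tau$ the scheme
$D_d$ is smooth outside a finite set.

\medskip
c) For $g=3$ and generic $\tau$, the same argument shows that there are no
further double curves: all but finitely many points $z$ outside the four $D_d$
are alone in their fibres. Suppose that $z\notin F$ is not alone. By
Proposition \ref{fibres}, $Z(z)$ contains a level set $S$ of some
$q+\ell_\lambda$. Translation by $(1,1,1)$ changes $q+\ell_\lambda$ by a
constant. If this constant is $0$, then $S$ contains a diagonal $d$ and
$z\in D_d$. If it is $1$, then $S$ consists of one vertex from each diagonal.
Two skew edges always contain a pair of opposite vertices, so $S$ is not their
union. The proof of Lemma \ref{planes} then applies with $S$ in place of a
plane, and leaves only finitely many $z$.

\medskip
d) Section 2 applies unchanged to $g=2$. It recovers the generic birationality
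for type $(1,4)$ proved in \cite{BLS}.

\begin{thebibliography}{9}

\bibitem{BL} Birkenhake, Ch., Lange, H.: {\em Complex abelian varieties},
2nd edition, Grundlehren Math. Wiss. 302, Springer, Berlin (2004).

\bibitem{BLR} Birkenhake, Ch., Lange, H., Ramanan, S.: {\em Primitive line
bundles on abelian threefolds}, Manuscripta Math. {\bf 81}, 299--310 (1993).

\bibitem{BLS} Birkenhake, Ch., Lange, H., van Straten, D.: {\em Abelian
surfaces of type $(1,4)$}, Math. Ann. {\bf 285}, 625--646 (1989).

\bibitem{DHS} Debarre, O., Hulek, K., Spandaw, J.: {\em Very ample linear
systems on abelian varieties}, Math. Ann. {\bf 300}, 181--202 (1994);
arXiv:alg-geom/9306004.

\bibitem{I} Iyer, J. N.: {\em Line bundles of type
$(1,\dots,1,2,\dots,2,4,\dots,4)$ on abelian varieties},
arXiv:math/0004095 (2000).

\bibitem{NR} Nagaraj, D. S., Ramanan, S.: {\em Polarisations of type
$(1,2,\dots,2)$ on abelian varieties}, Duke Math. J. {\bf 80}, 157--194 (1995).

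\end{thebibliography}

\end{document}
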